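# Coulomb effects and rescattering in $W^+W^-$ production at next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the $W$ momentum distribution in $e^+e^-\to W^+W^-\to4f$ near threshold to two orders beyond the known Coulomb factor for unstable $W$ bosons. All terms of relative order $\alpha^nv^{k-n}$ with $k\le2$ are included, for every $n$, where $v$ is the $W$ velocity. This requires the rescattering of the decay products to second order, its dependence on the motion of the bosons, and the effect of nearly simultaneous decays. We present a closed formula for the shape of the distribution which contains no undetermined constants.

## 1. Introduction

Future $e^+e^-$ colliders aim to measure the $W$ mass to an MeV or better, and part of their running is planned close to the $W^+W^-$ threshold. There the electromagnetic interaction of the bosons is enhanced by inverse powers of their velocity $v$. It changes both the total cross section and the distribution in the $W$ momentum $p$, which is the variable that kinematic fits effectively determine [1].

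The Coulomb correction for unstable particles was found in Refs. [2]. Fadin, Khoze, Martin and Chapovsky [3] wrote it as a factor $|f(p,E)|^2$ which sums all powers of $\alpha/v$. This factor describes the force between the bosons while both exist. After one has decayed, its charged products continue to act on the other.

Such rescattering cancels at first order in the total cross section [4], but not in distributions. It has been calculated at one loop away from threshold [5], where it is well approximated by a screened-Coulomb ansatz [6], and it is contained in the complete one-loop calculation [7]. Beyond one loop, the dominant threshold corrections are known for the total cross section [8,9], and soft-photon exponentiation has been formulated [10].

The results closest to ours concern top quarks. Their momentum distribution is known at next-to-leading order (NLO), including rescattering [11]. At next-to-next-to-leading order (NNLO) only the forces between the heavy particles have been treated [12,13], and both papers point out that the second-order final-state interaction is missing. To our knowledge it has not been obtained for any unstable pair at threshold. Here we obtain it for $W^+W^-$, together with all the other NNLO corrections to the shape of the distribution.

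In Section 2 we define the distribution and identify the effects which can change its shape. In Section 3 we calculate them and give the result, eq. (23). Section 4 contains an independent derivation of the least obvious coefficients. In Section 5 we examine limiting cases and add vacuum polarization. Section 6 contains our conclusions.

## 2. Overview of the corrections

### (a) The distribution at leading order

We consider massless final fermions other than $e$ and $\nu_e$. In terms of the mass $M$ and width $\Gamma_W$ of the $W$ we define $\mu^2=M^2-iM\Gamma_W$, $\varepsilon=\sqrt s/2$ and

$$
\kappa=\sqrt{\mu^2-\varepsilon^2}\equiv\kappa_1-i\kappa_2,\qquad x=p^2+\kappa^2,\qquad \nu=\frac{\alpha\,(s-2\mu^2)}{2\kappa\sqrt s},
\tag{1}
$$

with $\kappa_1>0$. In the threshold region $p\sim|\kappa|\sim Mv$ and $\Gamma_W\sim Mv^2$. We keep all powers of $\alpha/v$. Further factors $\alpha$ or $v$ are called NLO, and factors $\alpha^2$, $\alpha v$ or $v^2$ are called NNLO. Logarithms are not counted.

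The observable is the magnitude $p$ of the three-momentum of one boson, $W_1$. We integrate over its energy and direction, the decay angles, the products of $W_2$ and all photons. Two standard convolutions are left out, to be applied afterwards: initial-state radiation, and the final-state radiation of an isolated on-shell $W_1$. Gluon exchange between the two decays is not considered.

We shall need the transforms

$$
[u]_\ell=\int_0^\infty dr\,r\,j_\ell(pr)\,u(r)
\tag{2}
$$

and the S- and P-wave Coulomb functions

$$
u_0=\Gamma(1-\nu)\,W_{\nu,1/2}(2\kappa r),\qquad u_1=\kappa\,\Gamma(2-\nu)\,W_{\nu,3/2}(2\kappa r).
\tag{3}
$$

Here $W_{\nu,m}$ is the Whittaker function. For $\alpha=0$ these are $e^{-\kappa r}$ and $(\kappa+1/r)e^{-\kappa r}$. The result of Ref. [3] is, at leading order,

$$
\frac{d\sigma}{dp}\propto p^2\,\big|[u_0]_0\big|^2,\qquad [u_0]_0=\frac{f(p,E)}{x}.
\tag{4}
$$

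### (b) Higher orders: qualitative discussion

The bosons live for a time $1/\Gamma_W$ and reach a separation $r\sim1/Mv$. The decay products cross this distance in a fraction $v$ of the lifetime, so the first decay acts suddenly. The amplitude for a final state $f$ therefore has the form

$$
\langle{\bf p}|U_f|\psi\rangle+B_f .
\tag{5}
$$

Here $\psi({\bf r})$ is the wave function of the pair and $U_f$ describes the decay and rescattering. The term $B_f$, of relative order $v^2$, describes the local production of one $W$ and a fermion pair. The integrations over energies make each decay time equal in the amplitude and its conjugate, so the two orderings of the decays do not interfere.

Two rules remove many corrections.

(i) At leading order $\psi$ is an S-wave times a fixed spin state, and the direction of $\bf p$ is integrated over. A correction which interferes with the leading amplitude may therefore be averaged over rigid rotations of the orbital variables, with the spins, the decay directions and the beam held fixed.

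(ii) An S-wave interaction confined to $r\sim1/M$ multiplies $\psi(r>0)$ by a constant. This covers hard loops in the production, $Z$ and Higgs exchange, annihilation, and the contact terms of the Breit interaction. We collect these, and the hard corrections to the decays, in a factor ${\cal N}(s)$ which is independent of $p$.

Photons of wavelength $1/\Gamma_W$ resolve neither $\bf r$ nor the displacement conjugate to $\bf p$. They couple through a multipole expansion with parameter $v$. At zeroth order the pair is neutral and the decay radiation cancels in the inclusive sum, which leaves initial-state radiation. The first order is linear in an orbital vector and vanishes by rule (i). The second order is $O(\alpha v^2)$.

Five effects remain:

- the velocity expansion of the production amplitude, including $B_f$;
- rescattering on a static $W$, to $O(\alpha^2)$;
- decays within a time $r$ of each other, at $O(\alpha\Gamma_Wr)=O(\alpha v)$;
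- the $O(\alpha v)$ correction to rescattering from the motion of the bosons;
- relativistic corrections to $\psi$.

Vacuum polarization is deferred to Section 5(c).

## 3. Quantitative study of the corrections

### (a) The production amplitude

Let the electron move along $\hat{\bf z}$, and let $\boldsymbol\beta={\bf p}/\varepsilon$ be the $W^-$ velocity. In terms of the rest-frame polarization vectors $\bf a$, $\bf b$, the polarization four-vectors are, to second order,

$$
e_-=\big(\boldsymbol\beta\!\cdot\!{\bf a},\ {\bf a}+\tfrac12\boldsymbol\beta(\boldsymbol\beta\!\cdot\!{\bf a})\big),\qquad
e_+=\big(-\boldsymbol\beta\!\cdot\!{\bf b},\ {\bf b}+\tfrac12\boldsymbol\beta(\boldsymbol\beta\!\cdot\!{\bf b})\big).
$$

With ${\bf d}=\hat{\bf z}-\boldsymbol\beta$, neutrino exchange is proportional to

$$
\langle\uparrow|(e_+^0+{\bf e}_+\!\cdot\!\boldsymbol\sigma)({\bf d}\!\cdot\!\boldsymbol\sigma)(e_-^0+{\bf e}_-\!\cdot\!\boldsymbol\sigma)|\downarrow\rangle/{\bf d}^2 .
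$$

We write $a_j={\bf a}\cdot{\bf j}$ etc., with ${\bf j}=(1,-i,0)$, and define

$$
{\cal S}=a_zb_j+b_za_j,\qquad {\cal T}=2(\boldsymbol\beta\!\cdot\!{\bf a})b_j+2(\boldsymbol\beta\!\cdot\!{\bf b})a_j-({\bf a}\!\cdot\!{\bf b})\beta_j .
$$

Expanding, and adding $\gamma$ and $Z$ exchange, we find for left-handed electrons

$$
A_L={\cal S}+\big[2\beta_z{\cal S}-(1-h_L){\cal T}\big]-\tfrac23\beta^2{\cal S}.
\tag{6}
$$

The last term has been averaged by rule (i). It receives $\frac13$ from the boosted polarizations, $\frac13$ from the propagator and $-\frac43$ from the product of first-order terms. For right-handed electrons $A_R=h_R{\cal T}$ with ${\bf j}\to{\bf j}^*$. The couplings are

$$
h_L=\frac{s-2s_w^2M_Z^2}{2(s-M_Z^2)},\qquad h_R=-\frac{s_w^2M_Z^2}{s-M_Z^2},
$$

where $s_w$ is the sine of the weak mixing angle.

The spin sums are $\sum|{\cal S}|^2=4$, $\sum{\cal S}^*{\cal T}=8\beta_z$ and, after averaging over directions, $\sum|{\cal T}|^2=18\beta^2$. For unpolarized beams the P-wave rate relative to the S-wave is thus $c_P\beta^2$, with

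$$
c_P=\tfrac43-\tfrac83(1-h_L)+\tfrac92\big[(1-h_L)^2+h_R^2\big].
\tag{7}
$$

Since ${\cal S}$ is symmetric and traceless, the leading amplitude has total angular momentum $J=2$. The singly resonant diagrams for our final states proceed through an $s$-channel $\gamma$ or $Z$ and have $J=1$. They do not interfere with ${\cal S}$ once the decay angles are integrated over. The projection of $B_f$ on the leading amplitude is therefore a real constant $c_B/M^2$, which the doubly resonant Born diagrams determine.

To find it, let $\omega_1$ and $\omega_2=\sqrt s-\omega_1$ be the $W$ energies, $s_i=\omega_i^2-p^2$ and $\omega_p=\sqrt{\mu^2+p^2}$. Then

$$
\frac{d\sigma_{\rm Born}}{dp}\propto p^2\int d\omega_1\,\frac{s_1s_2\sum|A|^2}{|\omega_1^2-\omega_p^2|^2\,|\omega_2^2-\omega_p^2|^2}.
$$

The numerator is symmetric in $\omega_1,\omega_2$, so it may be taken at $\omega_i=\varepsilon$. There it is proportional to $(1-\beta^2)^2[1+(c_P-\frac43)\beta^2]$. The remaining integral is proportional to $1/(|x|^2\,|{\rm Im}\,\omega_p|\,|\varepsilon+\omega_p|^2)$, and the $p^2/M^2$ terms of the last two factors cancel. Comparing with $|1/x+c_B/M^2|^2+c_Pp^2/(M^2|x|^2)$ we obtain

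$$
c_B=-\tfrac53 .
\tag{8}
$$

We also need two properties of the decay angles. Let ${\bf n}_i$ be the direction of the down-type product of $W_i$ in its rest frame. This product carries a fraction $(1+\zeta_i)/2$ of the charge, where

$$
\zeta_i=1\ \ \text{(leptons)},\qquad \zeta_i=-\tfrac13\ \ \text{(quarks)}.
$$

A decay selects spin projection $-1$ along the outgoing fermion. Two such states, with axes at an angle $\theta'$, have total spin 2 with probability $\frac12(1+\cos^4\frac{\theta'}2)-\frac13\sin^4\frac{\theta'}2$. The down-type product of the $W^+$ is an antifermion, so the normalized distribution of $z={\bf n}_1\cdot{\bf n}_2$ is

$$
1-\tfrac34P_1(z)+\tfrac1{20}P_2(z).
\tag{9}
$$

Next, in the state ${\cal S}$ each boson has mean spin $-\hat{\bf z}/2$. The factor $1+4\beta_z$ in the rate then gives the $W^\mp$ a mean helicity $\mp2\beta/3$. The term ${\cal T}$ has $J=1$ and does not contribute to this rotational scalar. The mean direction of the outgoing fermion is $-\frac12$ times the spin vector, so $\langle{\bf n}\cdot\hat{\bf p}\rangle=\beta/3$ for either boson. If the amplitude including the decays is written as $A_0+{\bf A}_1\cdot{\bf p}/M$, this means

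$$
\sum A_0^*\,{\bf A}_1\!\cdot{\bf n}=\tfrac12\sum|A_0|^2,
\tag{10}
$$

where the sums include the decay angles.

### (b) Rescattering in the static limit

During a time $r$ the charges follow classical lines. If the amplitude and its conjugate contain currents $J$ and $J'$, the sum over all photon states gives [14]

$$
\exp\Big\{-i\!\int\! d^4y\,(J-J')\!\cdot\! A_{\rm ret}\big[\tfrac12(J+J')\big]-\frac12\!\int\!\frac{d^3k}{(2\pi)^32k^0}\,\big|(J-J')_\perp\big|^2\Big\},
\tag{11}
$$

where $A_{\rm ret}$ is the retarded potential.

The integration over the products of $W_2$ makes its decay point the same in $J$ and $J'$. Hence $J-J'$ is carried by $W_1$ and its products alone. The second term of (11), together with the action of $W_1$ and its products on themselves, is the final-state radiation of an isolated boson. The retarded potential of the beams vanishes inside the future light cone of the production point. What remains is $e^{i\phi({\bf r})-i\phi({\bf r}')}$, where $\phi$ is the phase acquired by $W_1$ and its products in the field of $W_2$ and its products.

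This phase is bilinear in the charges, so it is enough to take one charged product for each boson. Let $W_2$ sit at the origin and decay at $t=0$. Its potential is proportional to $(1/R,{\bf 0})$ for $R>t$, and to the pure gauge $\partial^\mu\ln(t-{\bf n}_2\cdot{\bf R})$ for $R<t$. Let $W_1$ sit at $\bf r$ and decay at $t=\lambda r$, and put $c={\bf n}_1\cdot\hat{\bf r}$.

We count the phase from the first decay. Along the line of the product, $\int dt/R=\ln(R+{\bf n}_1\cdot{\bf R})$. Up to a common constant we find

$$
\frac\phi\alpha=
\begin{cases}
-\ln(r+{\bf n}_1\!\cdot{\bf r}), &\lambda<-1,\\
-\ln(r+{\bf n}_1\!\cdot{\bf r})+\max(\lambda,0)+D, &|\lambda|<1,\\
-\ln(r-{\bf n}_2\!\cdot{\bf r})+1+\ln\frac{1-z}2, &\lambda>1.
\end{cases}
\tag{12}
$$

The term $D$ is present only for $\lambda>c$, when the product of $W_1$ enters the light cone $R=t$. If it enters in the direction $\bf e$, then

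$$
D=\ln\frac{(1+{\bf n}_1\!\cdot{\bf e})(1-z)}{2(1-{\bf n}_2\!\cdot{\bf e})},\qquad
\frac{1+{\bf n}_1\!\cdot{\bf e}}{1-{\bf n}_1\!\cdot{\bf e}}=\frac{1-c^2}{(\lambda-c)^2}.
\tag{13}
$$

For $|\lambda|>1$ the dependence on $\bf r$ is $-\alpha\ln(r+{\bf n}\cdot{\bf r})$, provided that $\bf n$ refers to the first decay and $\bf r$ points from the survivor to the decaying boson. Expanding in Legendre polynomials and adding the two products, we have

$$
e^{i\phi}\propto r^{-i\alpha}\exp\Big\{i\alpha\sum_{\ell\ge1}(-1)^\ell\frac{2\ell+1}{\ell(\ell+1)}\,\zeta^{(\ell)}P_\ell({\bf n}\cdot\hat{\bf r})\Big\},
\tag{14}
$$

where $\zeta^{(\ell)}$ is 1 for even $\ell$ and $\zeta$ for odd $\ell$.

To second order, the exponential rescales the S-wave by a constant and populates the higher waves. Either boson is equally likely to decay first, so these waves add

$$
\alpha^2\sum_{\ell\ge1}\frac{2\ell+1}{\ell^2(\ell+1)^2}\,Z_\ell\,\big|[u_0]_\ell\big|^2
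\tag{15}
$$

to $|[u_0]_0|^2$. Here $Z_\ell=1$ for even $\ell$ and $Z_\ell=(\zeta_1^2+\zeta_2^2)/2$ for odd $\ell$.

The $\ell=1$ term of (14) also mixes the S-wave with the P-wave, whose wave function is $i{\bf A}_1\cdot\hat{\bf r}\,u_1/(4\pi Mr)$. The relevant part of the amplitude is

$$
A_0\Big([u_0]_0-\tfrac32\alpha\zeta\,{\bf n}\!\cdot\!\hat{\bf p}\,[u_0]_1\Big)+\frac{{\bf A}_1\!\cdot\hat{\bf p}}M\,[u_1]_1+\frac{\alpha\zeta}{2M}\,{\bf A}_1\!\cdot{\bf n}\,[u_1]_0 .
$$

With the help of (10), the cross terms give

$$
\frac{\alpha(\zeta_1+\zeta_2)}{4M}\,{\rm Re}\Big([u_0]_0^*[u_1]_0-[u_0]_1^*[u_1]_1\Big).
\tag{16}
$$

### (c) Nearly simultaneous decays

So far we have used the first line of (12) for all $\lambda<0$ and the last line for all $\lambda>0$. The difference $\tau$ of the decay times has the distribution $\frac12\Gamma_We^{-\Gamma_W|\tau|}$. The window $|\lambda|<1$ therefore contributes an extra phase $\frac12\alpha\Gamma_Wr\,I$, where

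$$
I=\int_{-1}^1d\lambda\,\langle D\rangle+\tfrac12-\big(1+\langle D\rangle_{\lambda=1}\big).
$$

The brackets denote the average over $\hat{\bf r}$ allowed by rule (i).

The azimuthal average of $\ln(1-{\bf n}_2\cdot{\bf e})$ about ${\bf n}_1$ is $\ln[\frac12(1+z_>)(1-z_<)]$, where $z_>$ and $z_<$ are the larger and smaller of $z$ and ${\bf n}_1\cdot{\bf e}$. Put $z=\cos\theta$ and $T=\tan(\theta/2)$. Then (13) averages to

$$
2\ln\frac{T\sqrt{1-c^2}}{\lambda-c}\quad\text{for}\quad\lambda-c>T\sqrt{1-c^2},
$$

and to zero otherwise. Integration over $c$ gives $\langle D\rangle_{\lambda=1}=\ln\frac{1-z}2$, and

$$
\begin{aligned}
\int_{-1}^1d\lambda\,\langle D\rangle&=\int_{-1}^zdc\,\Big\{\frac{1-c}2\ln\frac{T^2(1+c)}{1-c}+1-c-T\sqrt{1-c^2}\Big\}\\
&=\ln\frac{1-z}2+1-\frac{\pi-\theta}2\,T .
\end{aligned}
$$

The logarithms cancel, and we are left with

$$
I(\theta)=\tfrac12\big[1-(\pi-\theta)\tan\tfrac\theta2\big].
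\tag{17}
$$

Its moments $I_\ell=\frac12\int dz\,IP_\ell$ are

$$
I_0=1-\frac{\pi^2}8,\qquad I_1=\frac{\pi^2}{16}-\frac12,\qquad I_2=\frac13-\frac{\pi^2}{32}.
$$

Summing over the charged products with the weight (9), we obtain

$$
\bar I=I_0-\tfrac34\zeta_1\zeta_2I_1+\tfrac1{20}I_2=\frac{61}{60}-\frac{81\pi^2}{640}-\frac{3(\pi^2-8)}{64}\,\zeta_1\zeta_2 .
\tag{18}
$$

This equals $-0.32$, $-0.20$ and $-0.24$ for leptonic, semileptonic and hadronic final states respectively.

### (d) Motion of the bosons during the rescattering

At $\alpha=0$ the operator $U_f$ is diagonal in momentum, and time dilation makes it proportional to $1-p^2/4M^2$. Any dependence on the $W$ virtuality can be removed with the equation of motion for $\psi$. This affects only ${\cal N}$, $B_f$ and the constant $c_0$ below.

One-photon exchange between the survivor and the decaying system enters through its interference with this zeroth-order term. After the sum over $f$ and the average of rule (i), it replaces $\psi$ by $(1+X)\psi$. Let ${\bf K}={\bf p}-{\bf q}$ be the momentum transfer. The leading term of $X$ is the average of $-4\pi\alpha/[K^2({\bf n}\cdot{\bf K}+i0)]$.

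At the next order in momenta over $M$, the factor multiplying $1/K^2$ is a polynomial divided by at most two powers of ${\bf n}\cdot{\bf K}+i0$. It is either of degree 0 in $\bf K$, or of degree $-1$ and linear in ${\bf p}+{\bf q}$. The average can only produce the scalars $1$ and ${\bf K}\cdot({\bf p}+{\bf q})/K^2$ respectively. The $\delta$-function parts of the denominators have the wrong parity under ${\bf K}\to-{\bf K}$ to do so. The principal values multiply tree-level spin sums which, with all directions averaged, are real by time reversal. Therefore

$$
X({\bf p},{\bf q})=\frac{4\pi\alpha}{K^2}\Big[\frac{i\pi}{2K}+\frac{c_0}M+c_1\frac{q^2-p^2}{MK^2}\Big],
$$

with real $c_0$ and $c_1$. In position space, with $ip_r=\partial_r+1/r$,

$$
X=-i\alpha\ln r+c_0\frac\alpha{Mr}-c_1\frac\alpha M\,ip_r .
\tag{19}
$$

The $c_0$ term is Hermitian and would add a piece proportional to $\alpha/Mr$ to the decay rate. However, the rate in each channel is the absorptive part of a local gauge-invariant Lagrangian. At this order the potential can enter such a Lagrangian only through the covariant time derivative, which the equation of motion removes. Only time dilation survives, as is well known for bound muons [15]. Hence $c_0=0$.

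The $c_1$ term is a phase, and its gradient is the mean classical impulse. We may therefore fix $c_1$ from a classical trajectory. We use the canonical variables of the Coulomb gauge, for which the Hamiltonian is (20) below.

Let the survivor have c.m. velocity $\bf u$ perpendicular to $\bf r$. In the rest frame of the decaying boson, the averaged products form a spherical shell which expands at the speed of light. The survivor feels the Coulomb force for a time $r$ and nothing afterwards. Its transverse displacement is $2{\bf u}t$, so its transverse impulse is

$$
-\alpha\int_0^rdt\,\frac{2{\bf u}t}{r^3}=-\frac{\alpha{\bf u}}r .
$$

At the time of the decay its canonical momentum is $M{\bf u}+\alpha{\bf u}/2r$. The final momentum differs from this by $-3\alpha{\bf u}/2r$, whereas (19) gives $-c_1\alpha{\bf u}/r$. Thus $c_1=\frac32$.

### (e) Propagation of the pair

The spin-orbit force vanishes in the S-wave. The tensor and quadrupole forces drop out by rule (i), and the contact terms by rule (ii). The Breit Hamiltonian [16] then reduces to

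$$
H=2\sqrt{\mu^2+{\bf p}^2}-\frac\alpha r-\frac\alpha{2M^2}\,p^i\,\frac{\delta^{ij}+\hat r^i\hat r^j}r\,p^j .
\tag{20}
$$

We solve $(H-\sqrt s)\psi=0$ for $r>0$ by transformations of the kind used in Refs. [17,12]. Multiply by $\frac14(2\sqrt{\mu^2+{\bf p}^2}+\sqrt s)\simeq\varepsilon+x/4M$ and put $\psi=(1+\alpha/4Mr)\,u/r$. This gives

$$
-u''+\kappa^2u-\Big(\frac{\varepsilon\alpha}r+\frac{\alpha^2}{4r^2}\Big)u+\frac\alpha M\Big(\frac{u''}r-\frac{u'}{r^2}+\frac u{r^3}\Big)=0 .
$$

The substitution $u=(1+\alpha/2Mr)\,w$ removes the last two terms. In $u''/r$ we may use the leading-order equation. We find

$$
-w''+\Big(\kappa^2-\frac{2\nu\kappa}r-\frac{5\alpha^2}{4r^2}\Big)w=0,\qquad \psi=\Big(1+\frac{3\alpha}{4Mr}\Big)\frac wr .
\tag{21}
$$

Now we apply the decay operator. By the equation of motion, $1-p^2/4M^2$ acts as $1-\alpha/4Mr$, apart from a constant factor and a local term. The $c_1$ term of (19) replaces $w(r)$ by $w(r-3\alpha/2M)$. The shifted function satisfies (21) with $\frac54$ replaced by $\frac54+\frac32=\frac{11}4$, and the decaying solution is again a Whittaker function.

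Including the phases of subsections (b) and (c), the S-wave function $u_0$ is replaced by

$$
F(r)=\Gamma(1-\nu)\Big(1+\frac\alpha{2Mr}\Big)\,r^{-i\alpha}\,e^{i\alpha\bar I\Gamma_Wr/2}\;W_{\nu,m}(2\kappa r),\qquad m=\tfrac12\sqrt{1-11\alpha^2}.
\tag{22}
$$

In the interference with $B_f$, which is already of order $v^2$, we may use $u_0$ in place of $F$.

### (f) Closed formula for the distribution

Collecting (7), (8), (15), (16) and (22), we obtain

$$
\boxed{
\begin{aligned}
\frac{d\sigma}{dp}={\cal N}(s)\,p^2\Big\{&\big|[F]_0\big|^2-\frac{10}{3M^2}\,{\rm Re}\,[u_0]_0+\frac{c_P}{M^2}\big|[u_1]_1\big|^2\\
&+\frac{\alpha(\zeta_1+\zeta_2)}{4M}\,{\rm Re}\Big([u_0]_0^*[u_1]_0-[u_0]_1^*[u_1]_1\Big)\\
&+\alpha^2\sum_{\ell\ge1}\frac{2\ell+1}{\ell^2(\ell+1)^2}\,Z_\ell\,\big|[u_0]_\ell\big|^2\Big\}.
\end{aligned}}
\tag{23}
$$

The formula holds to all orders in $\alpha/v$. The omitted photonic terms have relative order $\alpha^3$, $\alpha^2v$, $\alpha v^2$ or $v^3$.

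The main transform can be carried out explicitly. We use the standard integral [18]

$$
\begin{aligned}
{\cal L}(a,\sigma)&\equiv\int_0^\infty dr\,r^ae^{-\sigma r}W_{\nu,m}(2\kappa r)\\
&=\frac{\Gamma(a+m+\frac32)\,\Gamma(a-m+\frac32)\,(2\kappa)^{m+1/2}}{\Gamma(a-\nu+2)\,(\sigma+\kappa)^{a+m+3/2}}\;{}_2F_1\Big(a+m+\tfrac32,\,m-\nu+\tfrac12;\,a-\nu+2;\,\frac{\sigma-\kappa}{\sigma+\kappa}\Big).
\end{aligned}
$$

With $\sigma_\pm=\mp ip-\frac i2\alpha\bar I\Gamma_W$ this gives

$$
[F]_0=\frac{\Gamma(1-\nu)}{2ip}\sum_\pm\pm\Big[{\cal L}(-i\alpha,\sigma_\pm)+\frac\alpha{2M}\,{\cal L}(-1-i\alpha,\sigma_\pm)\Big].
\tag{24}
$$

## 4. Alternative derivation of the S-wave function

The coefficients $\frac12$ and $\frac{11}4$ in (22) arose as sums of gauge-dependent pieces, and we used unitarity and a classical argument to find them. According to Section 3 they are independent of spin. We can therefore test them with Feynman diagrams for scalar particles, in the Feynman gauge.

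Take a stable survivor, and let the other particle decay into two massless scalars, one of which is charged. We keep the width only in $\kappa$. Let $\bar q$ and $\bar p$ be the survivor's four-momenta before and after an exchange, and $P'$ and $P$ those of the decaying system. The photon carries $k=\bar q-\bar p$.

Closing the energy contours on the survivor's pole [19], we find for the ladder

$$
\Lambda({\bf p})=\frac1{\omega_p-\varepsilon}\Big[1+4\pi\alpha\int\frac{d^3q}{(2\pi)^32\omega_q}\,\frac{(\bar p+\bar q)\cdot(P+P')}{2\sqrt s\,(-k^2)}\,\Lambda({\bf q})\Big].
$$

To our accuracy

$$
(\bar p+\bar q)\cdot(P+P')=2(s-2M^2)+2(x_p+x_q)+k^2,\qquad -k^2=K^2-\frac{(x_q-x_p)^2}{4M^2}.
$$

For $\Psi=\Lambda/\sqrt{\omega_p}$, whose square gives the distribution, the equation at $r>0$ becomes

$$
x\Psi=\Big[\frac{2\nu\kappa}r+\frac\alpha{2M}\,x\,\frac1r+\frac\alpha{4M}\,\frac1r\,x+\frac{\alpha{\bf L}^2}{2Mr^3}+\frac{c_2\alpha^2}{r^2}\Big]\Psi .
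\tag{25}
$$

The term with the orbital angular momentum $\bf L$ comes from retardation. The constant $c_2$ allows for irreducible two-photon exchange.

Putting $\Psi=(1+\alpha/2Mr)\,w/r$ removes the second and third terms and replaces $c_2$ by $c_2+\frac34$. In bound states with $\ell\ge1$ we have $\langle{\bf L}^2/r^3\rangle=\frac12M\alpha\langle1/r^2\rangle$, so the effective coefficient of $\alpha^2/r^2$ is $c_2+1$. The known $\ell$-dependent level shift, $-M\alpha^4/[2(2\ell+1)n^3]$ [16], requires this to equal 1. Hence $c_2=0$.

The rescattering diagram contains the average over the direction of the charged product, of momentum $l$,

$$
\Big\langle\frac{2l^\mu}\Delta\Big\rangle=C\,P^\mu+C'k^\mu,\qquad\Delta=k^2-2l\cdot k+i0 .
$$

The $C'$ term drops out by current conservation, leaving $X=-4\pi\alpha MC/K^2$. In the rest frame of $P$ the photon energy is $k_0=(q^2-p^2)/M-K^2/2M$, and

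$$
C\simeq\Big\langle\frac1\Delta\Big\rangle-\frac{k_0}{MK^2},\qquad
\Big\langle\frac1\Delta\Big\rangle\simeq-\frac{i\pi}{2MK}-\frac1{M^2}-\frac{k_0}{MK^2}.
$$

Therefore

$$
X=\frac{4\pi\alpha}{K^2}\Big[\frac{i\pi}{2K}+\frac{2(q^2-p^2)}{MK^2}\Big].
\tag{26}
$$

In this gauge $c_0=0$ and $c_1=2$. The prefactor is again $1+\alpha/2Mr$, and the coefficient of $\alpha^2/r^2$ is $\frac34+2=\frac{11}4$. The individual pieces differ from those of Section 3, but the sums agree with (22).

The moment $I_0$ can also be found in another way. For isotropic decays, we integrate the force exerted on the expanding shell of $W_1$ by the Coulomb field outside the shell of $W_2$. For $|\lambda|<1$ the radial impulse after the first decay is

$$
-\frac\alpha r\Big[\frac{1+|\lambda|}2+\frac{1-\lambda^2}{4\lambda}\ln\frac{1+\lambda}{1-\lambda}\Big].
$$

Its difference from $-\alpha/r$ integrates over $\lambda$ to $(\alpha/r)(1-\pi^2/8)$, in agreement with Section 3(c).

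## 5. Limiting cases and vacuum polarization

### (a) First order in $\alpha$

Let $\vartheta=\arctan(p/\kappa)$. Up to a constant factor,

$$
x[F]_0=1+\frac{\alpha\vartheta}p\Big(\frac{s-2\mu^2}{\sqrt s}+\frac x{2M}\Big)-i\alpha\Big(\frac{\kappa\vartheta}p-\frac12\ln x\Big)+\frac{i\alpha\bar I\Gamma_W\kappa}x+O(\alpha^2).
\tag{27}
$$

The leading correction, $\alpha M\vartheta/p$, gives the first-order Coulomb term of Ref. [3], with $\delta_C=4\,{\rm Re}\,\vartheta$. The second bracket is the transform of $4\pi\alpha\,(i\pi/2K^3)$, which is the known NLO rescattering kernel [11]. The remaining terms are of order $\alpha v$.

### (b) The region $\kappa_2\gg\kappa_1$

Well above threshold the peak of the distribution is controlled by large $r$. There $W_{\nu,m}\propto r^\nu e^{-\kappa r}$ and $\nu\simeq i\alpha(1+\beta^2)/2\beta$, with $\beta=\kappa_2/\varepsilon$. The Coulomb and rescattering phases combine into $r^{i\eta}$, and

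$$
\big|[F]_0\big|^2\propto\frac{\exp[2\eta\arctan(y/\kappa_1)]}{y^2+\kappa_1^2},\qquad
\eta=\frac{\alpha(1-\beta)^2}{2\beta},\qquad y=p-\kappa_2-\tfrac12\alpha\bar I\Gamma_W .
\tag{28}
$$

Line shapes of this form are familiar from post-collision interaction in atoms [20]. At first order in $\eta$ we recover the screened-Coulomb ansatz [6], with its factor $(1-\beta)^2$.

The additional shift $\frac12\alpha\bar I\Gamma_W$ is of the same order as the $\beta^2$ term of that factor, and is absent from the ansatz. It depends on the flavours, in line with the small flavour dependence found numerically at one loop by Denner, Dittmaier and Roth [5].

### (c) Vacuum polarization

Each order of vacuum polarization costs a power of $\alpha$, so at NNLO it is needed only in the static limit. Let $\delta V(r)$ be the correction to the static potential through two loops, and $\delta\tilde V(K)$ its Fourier transform. In (22) we replace $W_{\nu,m}$ by the decaying solution of

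$$
-w''+\Big(\kappa^2-\frac{2\nu\kappa}r-\frac{11\alpha^2}{4r^2}+M\,\delta V\Big)w=0 .
\tag{29}
$$

The rescattering phase is the line integral of the potential, whose average is $-\pi\tilde V/2K$ in momentum space. So $F$ is also multiplied by $e^{i\delta\phi}$, where

$$
\delta\phi(r)=-\int\frac{d^3K}{(2\pi)^3}\,\frac\pi{2K}\,\delta\tilde V(K)\,e^{i{\bf K}\cdot{\bf r}}.
\tag{30}
$$

Only the one-loop potential is needed in (30), and an $r$-independent divergence is dropped. The other terms of (23) are already of NNLO and are unchanged.

## 6. Conclusions

We have extended the Coulomb factor for unstable $W$ bosons by two orders in the threshold expansion. Eq. (23), with the modifications (29) and (30), gives the shape of the $W$ momentum distribution at NNLO. At two loops it contains the terms $\alpha^2/v^2$, $\alpha^2/v$ and $\alpha^2v^0$, and it contains the corresponding three terms at every higher order. It includes the second-order final-state interaction whose QCD analogue was left open in Refs. [12,13].

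Most of the effect is carried by the single function (22). The remaining terms describe the P-wave, local production, and the transfer of angular momentum to the surviving boson. The shape is independent of the flavours of the decay products through NLO, and depends on them at NNLO. It is independent of the hard loop corrections and of the Higgs mass.

We have not calculated the normalization ${\cal N}(s)$, which requires two-loop electroweak matching. It cancels in the normalized distribution at fixed $s$, but its energy dependence enters the convolution with initial-state radiation. The formula applies for $p\ll M$, and QCD corrections to its NNLO coefficients are not included. For the physical $W$ boson the one-loop terms beyond $\alpha v$ also matter. They can be added from Ref. [7] after subtracting the first-order expansion of (23).
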